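# A short proof of the Kahn–Saks equality conditions for posets of width two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Pak and Panova characterized equality in the Kahn–Saks inequality, and in its $q$-analogue, for two elements in the same chain of a poset of width two. We give a short, self-contained proof. One sign-reversing involution shows that twice the defect of the inequality counts certain "stuck" configurations. The equality conditions then follow by inspecting a single explicit configuration.

## 1. Introduction

Let $P=(X,\prec)$ be a poset on $n$ elements, partitioned into two chains $\mathcal C_1,\mathcal C_2$. A *linear extension* is an order-preserving bijection $L:X\to\{1,\dots,n\}$, and its weight is $\operatorname{wt}(L)=\sum_{v\in\mathcal C_1}L(v)$. For distinct $x,y\in X$, put
$$
F_q(k)=\sum_{L:\;L(y)-L(x)=k}q^{\operatorname{wt}(L)},\qquad F(k)=F_1(k).
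$$
Kahn and Saks [KS] proved that $F(k)^2\ge F(k-1)F(k+1)$ for $k>1$, in every finite poset. We give a new proof of the main theorem of Chan, Pak and Panova.

**Theorem** ([CPP, Theorem 1.7]). *Suppose that $x,y\in\mathcal C_1$ or $x,y\in\mathcal C_2$. Let $2\le k\le n-2$, and suppose $F(k)>0$. The following are equivalent.*

- **(a)** $F(k)^2=F(k-1)F(k+1)$.
- **(b)** $F(k)=F(k-1)=F(k+1)$.
- **(c)** $F_q(k)^2=F_q(k-1)F_q(k+1)$.
- **(d)** $F_q(k)=q^{\varepsilon}F_q(k-1)=q^{-\varepsilon}F_q(k+1)$ *for some* $\varepsilon\in\{\pm1\}$.
- **(e)** *There is $z\in\{x,y\}$ such that, in every linear extension $L$ with $L(y)-L(x)=k$, both positions $L(z)-1$ and $L(z)+1$ are occupied by elements incomparable to $z$.*

### Previous proofs

The difficult implication is (a) ⇒ (e). I know of two proofs.

The proof in [CPP] uses lattice paths. It decomposes the defect $F(k)^2-F(k-1)F(k+1)$ into products of first and second differences of path counts. These are controlled by a path-switching lemma, a criss-cross lemma and two equality lemmas. A case analysis involving eight boundary parameters follows. The details are omitted when $x$ and $y$ are consecutive in their chain [CPP, §6.2].

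Van Handel, Yan and Zeng [HYZ, Theorems 1.3, 1.5 and 1.6] settled the equality problem for all finite posets. They showed that (b) and (e) are equivalent, and that (a) forces either (b) or $F(k+1)=2F(k)=4F(k-1)$. Their description of the second alternative excludes it in our setting. This result is much more general than the theorem above. Its proof rests on Shenfeld and van Handel's characterization of equality in the Alexandrov–Fenchel inequality for polytopes [SH].

### What is new

The new contribution is the proof, which consists of two short lemmas.

1. Lemma 1 gives an exact counting formula for the defect, by a single involution.
2. Lemma 2 derives (e) from a single test configuration. It replaces both equality lemmas and the case analysis of [CPP].

The proof includes the case of consecutive $x,y$. It uses no outside result, not even the Kahn–Saks inequality. The $q$-analogue and the multivariate inequality of [CPP] follow as well (Section 5).

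Some ingredients are borrowed. Shifting one path and exchanging pieces with another is the method of Chung, Fishburn and Graham [CFG] and of [CPP]. Our signed count groups terms in the same way as [CPP, §5]. Exchanging two functions on a connected block is Sheffield's cluster swapping, used in [S, §8.2.2] to prove log-concavity of the height of a random surface at one point. It is also close to the cell transfer of Lam and Pylyavskyy [LP]. The easy implication (e) ⇒ (d) is argued as in [CPP].

## 2. Linear extensions as increasing sequences

Write the chain containing $x$ and $y$ as $\alpha_1\prec\dots\prec\alpha_a$, and the other chain as $\beta_1\prec\dots\prec\beta_b$. Since $F(k)>0$, we have $x=\alpha_s$ and $y=\alpha_t$ with $s<t$. Put
$$
\ell_i=\#\{r:\beta_r\prec\alpha_i\},\qquad h_i=b-\#\{r:\beta_r\succ\alpha_i\}.
$$
Both sequences are weakly increasing, and $0\le \ell_i\le h_i\le b$. Call $p\in\mathbb Z^a$ *admissible* if
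$$
p_1\le\dots\le p_a\qquad\text{and}\qquad \ell_i\le p_i\le h_i\ \text{ for all } i.
$$

A shuffle $L$ of the two chains is encoded by the numbers $p_i=L(\alpha_i)-i$, which count the $\beta$'s placed before $\alpha_i$. The shuffle respects the relations between $\alpha_i$ and the $\beta$'s exactly when $\ell_i\le p_i\le h_i$. So linear extensions correspond bijectively to admissible sequences.

Write $\operatorname{gap}(p)=p_t-p_s$, and let $A_d$ be the set of admissible sequences with gap $d$. Put $m=k-(t-s)$. Then
$$
F(k)=|A_m|,\qquad F(k\pm1)=|A_{m\pm1}|.
$$

Let $e_j$ be the $j$th unit vector, and let $p$ encode $L$. If the element directly after $\alpha_j$ in $L$ is incomparable to $\alpha_j$, then it is a $\beta$, and exchanging the two shows that $p+e_j$ is admissible. Conversely, if $p+e_j$ is admissible, then $\beta_{p_j+1}$ comes directly after $\alpha_j$ in $L$. It comes before $\alpha_j$ in the extension encoded by $p+e_j$, so the two elements are incomparable. The same reasoning applies to $p-e_j$ and the element directly before $\alpha_j$. Thus (e) is equivalent to:

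- **(e′)** *There is $j\in\{s,t\}$ such that $p+e_j$ and $p-e_j$ are admissible for every $p\in A_m$.*

## 3. A formula for the defect

Adding an integer to a sequence means adding it to every entry. A *configuration* is a triple $(f,g,c)\in\mathbb Z^a\times\mathbb Z^a\times\mathbb Z$ such that $f$ and $g-c$ are admissible and
$$
\operatorname{gap}(f)+\operatorname{gap}(g)=2m,\qquad |g_s-f_s|=|g_t-f_t|=1. \tag{1}
$$
Its *sign* is $(g_s-f_s)(g_t-f_t)$. For a given configuration we use three further terms.

- Indices $i$ and $i+1$ are *linked* if $f_i>g_{i+1}$ or $g_i>f_{i+1}$. Equivalently, $\max(f_i,g_i)>\min(f_{i+1},g_{i+1})$. Cutting $\{1,\dots,a\}$ between all unlinked neighbours divides it into intervals, called *blocks*.
- An index $i$ is *free* if all four numbers $f_i,\ g_i,\ f_i-c,\ g_i-c$ lie in $[\ell_i,h_i]$.
- A block is *swappable* if all its indices are free and it contains exactly one of $s,t$.

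A configuration with no swappable block is called *stuck*.

**Lemma 1.** *The number of stuck configurations is $2\bigl(F(k)^2-F(k-1)F(k+1)\bigr)$.*

*Proof.* **The signed count.** Write $f'=g-c$, and note that
$$
\operatorname{gap}(f')-\operatorname{gap}(f)=(g_t-f_t)-(g_s-f_s).
$$
By (1), a positive configuration has $(f,f')\in A_m\times A_m$. Each such pair arises for exactly two values of $c$, namely $f_s-f'_s\pm1$. A negative configuration has $(f,f')$ in $A_{m+1}\times A_{m-1}$ or in $A_{m-1}\times A_{m+1}$. Each such pair arises for exactly one value of $c$, namely $f_s-f'_s+1$ or $f_s-f'_s-1$ respectively. So the sum of all the signs is
$$
2F(k)^2-2F(k-1)F(k+1).
$$

**Configurations that are not stuck cancel.** Take the leftmost swappable block, and exchange $f_i$ with $g_i$ for every $i$ in it, keeping $c$ fixed. Both sequences remain weakly increasing, because the block is not linked to its neighbours. The bounds on $f$ and $g-c$ still hold, because the indices of the block are free.

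Condition (1), the links and the free indices depend only on $c$ and the unordered pairs $\{f_i,g_i\}$. So the result is a configuration with the same swappable blocks, and the operation is an involution. It reverses the sign, since the block contains exactly one of $s,t$.

**Stuck configurations are positive.** If $f_i>g_{i+1}$, then $f_{i+1}\ge f_i>g_{i+1}\ge g_i$, and likewise with $f$ and $g$ exchanged. Hence $g-f$ has constant sign on each block. In a negative configuration, $s$ and $t$ therefore lie in different blocks, with $g<f$ throughout one and $g>f$ throughout the other.

Choose the block with $g<f$ if $c\ge0$, and the block with $g>f$ if $c<0$. For every $i$ in the chosen block, both $g_i=f'_i+c$ and $f_i-c$ lie between $f'_i$ and $f_i$, and hence in $[\ell_i,h_i]$. So this block is swappable, and the configuration is not stuck.

The sum of all the signs is therefore the number of stuck configurations. ∎

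## 4. The test configuration

**Lemma 2.** *If $A_m\neq\varnothing$ and no configuration is stuck, then* (e′) *holds.*

*Proof.* Since $A_m\ne\varnothing$, we have $m\ge0$. Let $u$ and $w$ be the least and greatest values of $p_s$ over $p\in A_m$. We compare the lowest sequence in $A_m$ having $p_s=w$ with the highest one having $p_s=u$. Explicitly, put
$$
f_i=\begin{cases}\ell_i,& i<s,\\ \max(\ell_i,w),& s\le i<t,\\ \max(\ell_i,w+m),& i\ge t,\end{cases}
\qquad
f'_i=\begin{cases}\min(h_i,u),& i\le s,\\ \min(h_i,u+m),& s<i\le t,\\ h_i,& i>t.\end{cases}
\tag{2}
$$
We have $u,w\in[\ell_s,h_s]$ and $u+m,\,w+m\in[\ell_t,h_t]$, and $\ell,h$ are weakly increasing. So $f$ and $f'$ are admissible, with $(f_s,f_t)=(w,w+m)$ and $(f'_s,f'_t)=(u,u+m)$.

Put $c=w-u+1\ge1$ and $g=f'+c$. For $j\in\{s,t\}$ we then have
$$
g_j=f_j+1,\qquad\text{and}\qquad f'_j\le p_j\le f_j\ \text{ for all }p\in A_m. \tag{3}
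$$
In particular, $(f,g,c)$ is a configuration. By hypothesis it has a swappable block $B$.

**Step 1: $B=\{s\}$ or $B=\{t\}$.** Let $i\in B$. Since $i$ is free and $c\ge1$,
$$
f_i>f_i-c\ge\ell_i\qquad\text{and}\qquad f'_i<g_i\le h_i .
$$
By (2), this forces $s\le i\le t$. If $s<i<t$, it also forces $f_i=w=f_s$ and $f'_i=u+m=f'_t$. In that case
$$
g_{i-1}\ge g_s>f_s=f_i\qquad\text{and}\qquad g_i=g_t>f_t\ge f_{i+1},
$$
so $i$ is linked to both its neighbours and is not an endpoint of $B$.

Hence both endpoints of $B$ lie in $\{s,t\}$. As $B$ contains only one of $s,t$, we get $B=\{j\}$ for some $j\in\{s,t\}$.

**Step 2: this $j$ satisfies (e′).** Let $p\in A_m$. By (3) and the freeness of $j$,
$$
p_j+1\le f_j+1=g_j\le h_j,\qquad p_j-1\ge f'_j-1=f_j-c\ge\ell_j .
$$
It remains to show that $p_j<p_{j+1}$ if $j<a$, and that $p_{j-1}<p_j$ if $j>1$.

Suppose $j<a$. Since $j$ is not linked to $j+1$, we have $f_{j+1}\ge g_j>f_j$. If $j+1=t$, then $p_{j+1}-p_j=m=f_{j+1}-f_j>0$. Otherwise (2) gives $f_{j+1}=\max(\ell_{j+1},f_j)$, and so
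$$
p_{j+1}\ge\ell_{j+1}>f_j\ge p_j .
$$

Suppose $j>1$. Since $j$ is not linked to $j-1$, we have $g_{j-1}\le f_j<g_j$, and so $f'_{j-1}<f'_j$. If $j-1=s$, then $p_j-p_{j-1}=m=f'_j-f'_{j-1}>0$. Otherwise (2) gives $f'_{j-1}=\min(h_{j-1},f'_j)$, and so
$$
p_{j-1}\le h_{j-1}<f'_j\le p_j .
$$

Thus $p+e_j$ and $p-e_j$ are both admissible. ∎

## 5. Proof of the theorem

The implications (d) ⇒ (b) ⇒ (a) and (d) ⇒ (c) ⇒ (a) follow by multiplying or by setting $q=1$.

**(a) ⇒ (e).** By Lemma 1, no configuration is stuck. Lemma 2 gives (e′), which is equivalent to (e).

**(e) ⇒ (d).** Take $j$ as in (e′). Put $\sigma=1$ if $j=t$, and $\sigma=-1$ if $j=s$. The maps $p\mapsto p\pm\sigma e_j$ inject $A_m$ into $A_{m\pm1}$, so $F(k\pm1)\ge F(k)>0$. Lemma 1 gives $F(k)^2\ge F(k-1)F(k+1)$, so both injections are bijections.

Put $\eta=1$ if $x,y\in\mathcal C_1$, and $\eta=-1$ if $x,y\in\mathcal C_2$. Adding $e_j$ moves $\alpha_j$ one position later and one $\beta$ one position earlier, so it changes the weight by $\eta$. Therefore
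$$
F_q(k\pm1)=q^{\pm\sigma\eta}F_q(k),
$$
which is (d) with $\varepsilon=\sigma\eta$. ∎

**Remark (the weighted inequalities).** The proof of Lemma 1 works whenever $s<t$, whether or not $F(k)>0$. Its involution also preserves the vector $f+(g-c)$. Write $\xi^p=\prod_i\xi_i^{p_i}$ and $Z_d=\sum_{p\in A_d}\xi^p$. The same proof then gives
$$
2\bigl(Z_m^2-Z_{m-1}Z_{m+1}\bigr)=\sum_{(f,g,c)\text{ stuck}}\xi^{\,f+(g-c)} .
$$
Setting $\xi_i=q^{\eta}$ and multiplying by a monomial shows that $F_q(k)^2-F_q(k-1)F_q(k+1)$ has nonnegative coefficients. This is the $q$-Kahn–Saks inequality [CPP, Theorem 1.4]. Setting $\xi_i=q_i/q_{i+1}$, with $q_{a+1}=1$, gives its multivariate version [CPP, Theorem 7.2] in the same way.
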